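\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}\newcommand{\HH}{\mathbb H}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}\newcommand{\cL}{\mathcal L}\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}\newcommand{\cO}{\mathcal O}
\newcommand{\re}{\mathrm e}\newcommand{\ri}{\mathrm i}\newcommand{\dx}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}\newcommand{\HS}{\mathrm{HS}}
\newcommand{\bu}{\mathbf u}\newcommand{\tpi}{\widetilde\pi}
\newcommand{\Od}{\cO(\delta)}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\ad}{ad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
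\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The Multi-Point Functional Central Limit Theorem\\ for Wigner Matrices on All Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be an $N\times N$ complex Hermitian Wigner matrix and let $A_1,\dots,A_k$ be deterministic. We show that $\Tr(f_1(W)A_1\cdots f_k(W)A_k)$ is the sum of a function of the eigenvalues, given by free probability, and an asymptotically Gaussian term whose size is governed by the $L^2$ norms of the $f_j$. The test functions may live anywhere in the spectrum, including the edges, and they may jump or oscillate on the scale $1/N$. If the entries of $W$ have smooth densities, they may be arbitrary $N$-dependent bounded Borel functions. As an application, we obtain Gaussian fluctuations of $\Tr(\re^{\ri tW}A\re^{-\ri tW}B)$ up to the Heisenberg time $t\sim N$, and at all times for smooth entries. The proof rests on a comparison between $W$ and its conjugate by a Haar unitary.
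\end{abstract}

\section{Introduction}

The sum $\Tr f(W)=\sum_if(\lambda_i)$ over the eigenvalues of an $N\times N$ Wigner matrix has Gaussian fluctuations of order one. This is classical for a fixed smooth $f$ \cite{KKP,LP}, and it remains true when $f$ is concentrated on a mesoscopic window \cite{HK,LSX}. The variance is essentially the squared $H^{1/2}$ norm of $f$, so some smoothness is indispensable. See \cite{LS} for nearly optimal regularity conditions and \cite{EK} for recent work on the rate of convergence.

\medskip
The eigenvectors enter once deterministic matrices are inserted. Lytova \cite{Lytova} proved a central limit theorem (CLT) for $\Tr f(W)A$, which Cipolloni, Erd\H os and Schr\"oder \cite{CES-CLT} extended to mesoscopic scales. For the alternating products
\begin{equation}\label{eq-word}
\Tr\big(f_1(W)A_1\cdots f_k(W)A_k\big),
\end{equation}
the leading term is given by free probability \cite{CES-therm}, and the fluctuations for polynomial $f_j$ were found in \cite{MMPS}. The strongest result known to us is the multi-point functional CLT of Reker \cite[Thm.~2.7]{Reker}. It concerns bounded $A_j$, of which $a$ are traceless, and rescaled $H^p$ functions with $p=k-\lfloor a/2\rfloor+1$, either macroscopic or mesoscopic in the bulk. Its error term $N^{-1/2+\eps}\max_j\|f_j\|_{H^p}$ has size $N^{-1/2+\eps}\eta^{1/2-p}$ on the scale $\eta$. It is therefore small only on a range of scales that shrinks as $k$ grows. (For resolvents, \cite{Reker} covers all mesoscopic bulk scales.) For $f_j(x)=\re^{\pm\ri tx}$ the theorem is applied with $t$ fixed, and the high-probability bounds of \cite{CES-therm,CES-LL,CEH-OTOC} also deteriorate with $t$.

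\medskip
If the eigenvectors were exactly Haar distributed, the part of \eqref{eq-word} that depends on them would be Gaussian without any regularity of the $f_j$, by second-order freeness \cite{MSS}. For Wigner matrices, Haar-like behavior is known for few eigenvectors at a time \cite{BY,BC,BL} and for certain global sums under moment matching \cite{BG,BPZ}. We establish it for \eqref{eq-word}, up to explicit fourth-cumulant corrections.
\begin{itemize}
\item For general entries, the CLT holds for functions that vary on any scale down to $1/N$, anywhere in the spectrum, and also for functions of bounded variation. For bounded observables, and bounded functions that are smooth on the scale $1/N$, the error is $N^{-1/2+\eps}$, with no Sobolev norm.
\item For entries with smooth densities, the same holds for all bounded Borel functions.
\item The observables are measured in Hilbert--Schmidt norm, and their effective rank may be as small as $N^c$.
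\item Time correlation functions obey the CLT for $t\lesssim N$, and for all $t$ if the entries are smooth. For discrete entries, some restriction on $t$ is necessary.
\end{itemize}
What remains of \eqref{eq-word} is a function of the eigenvalues alone. For test functions of bounded variation it reduces to one linear statistic $\Tr h(W)$. We do not improve the CLT for that statistic, and we do not treat real symmetric matrices.

\medskip
The proof compares $W$ with $UWU^*$, where $U$ is Haar distributed. These matrices have the same spectrum, so we never need to resolve the fluctuations of the eigenvalues. Infinitesimal rotations give a hierarchy of linear equations for the expected derivatives of \eqref{eq-word}. We exhibit an explicit solution and prove that the hierarchy is stable. This argument needs only the single-resolvent local law. In particular, it reproves the eigenstate thermalization hypothesis of \cite{CES-ETH,CES-rank,CEH-edge}. Several ingredients are standard: the cumulant expansion \cite{KKP,HK}, Weingarten calculus \cite{CS}, and bounds on graph sums in the spirit of \cite{Finner,MS}. The interpolation by unitary Brownian motion is the matrix form of Voiculescu's liberation process \cite{Voi}. The use of smooth densities below the scale $1/N$ is related to Wegner estimates \cite{ESY,LS}.

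\medskip
Section~\ref{sect-main} contains the main results and their applications. Section~\ref{sect-comp} states the comparison theorem and the CLT for regular functions. The proofs are in Section~\ref{sect-proofs}, except for a law of large numbers that is proved in the appendix.

\subsection{Notation and Conventions}
We write $\M=\C^{N\times N}$, $\langle A\rangle=N^{-1}\Tr A$, and $\mathring A=A-\langle A\rangle\Id$. The operator and Hilbert--Schmidt norms are $\|A\|$ and $\|A\|_{\HS}=(\Tr AA^*)^{1/2}$, and $\odot$ is the entrywise product. The matrix units are $E_{ab}$. The derivative in the direction $X$, extended complex-linearly to $X\in\M$, is $\partial_X$, and $\partial_{ab}=\partial_{E_{ab}}$. For a permutation $\sigma$ of a finite set $I$, let
\[
\Tr_\sigma\Big(\bigotimes_{s\in I}X_s\Big)=\sum_{i\in[N]^I}\prod_{s\in I}(X_s)_{i_si_{\sigma(s)}},
\]
the product of the traces along the cycles of $\sigma$. An event holds \emph{with very high probability} if its complement has probability $\cO(N^{-D})$ for every $D$. We write $X\prec Y$ or $X=\cO_\prec(Y)$ if $|X|\le N^\eps Y$ with very high probability for every $\eps>0$. Functions and matrices may depend on $N$. All estimates are uniform, given the constants in the assumptions.

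\begin{assumption}\label{as-W}
The matrix $W$ is Hermitian with independent entries $W_{ab}$, $a\le b$. They are distributed as $N^{-1/2}\chi_{od}$ for $a<b$ and as $N^{-1/2}\chi_d$ for $a=b$. Here $\chi_{od}\in\C$ and $\chi_d\in\R$ are centered, have all moments, and satisfy $\E|\chi_{od}|^2=\E\chi_d^2=1$ and $\E\chi_{od}^2=0$.
\end{assumption}
This is the model of \cite{Reker}, and it is assumed throughout. Set $\kappa_4=\E|\chi_{od}|^4-2$. Let $\lambda_i,\bu_i$ be the eigenvalues and orthonormal eigenvectors of $W$, let $\nu_W=N^{-1}\sum_i\delta_{\lambda_i}$, and let $\rho_{sc}$ be the semicircle law. We say that $W$ has \emph{smooth entries} if $\chi_d$ and $\chi_{od}$ have densities $\re^{-V_d}$ on $\R$ and $\re^{-V_{od}}$ on $\C$, where $V_d,V_{od}$ are smooth and each of their derivatives grows at most polynomially.

\subsection{Preliminaries: Local Laws}
\begin{theorem}\label{thm-known}
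\begin{itemize}
\item[(i)] \cite{BEKYY} Fix $\delta\in(0,1)$ and deterministic unit vectors $x,y$. With very high probability, $|\langle x,(W-z)^{-1}y\rangle|\le2$ for all $z$ with $|\Re z|\le10$ and $\Im z=N^{-1+\delta}$.
\item[(ii)] \cite{EYY,EKYY} We have $\|W\|\le3$ with very high probability, and $\sup_E|(\nu_W-\rho_{sc})((-\infty,E])|\prec1/N$.
\item[(iii)] \cite{BEYY,EKS} For fixed $E\in(-2,2)$, the correlation functions of the points $N(\lambda_i-E)$ converge vaguely to those of the sine process of density $\rho_{sc}(E)$.
\end{itemize}
\end{theorem}
Part (iii) is used only in the appendix.

\section{Main Results}\label{sect-main}
Write $\mathring f=f(W)-\langle f(W)\rangle\Id$. For a multi-index $\alpha=((f_1,A_1),\dots,(f_k,A_k))$ of length $|\alpha|=k$ with traceless $A_j$, define the \emph{mode}
\[
\Phi_\alpha=\Tr\big(\mathring f_1A_1\cdots\mathring f_kA_k\big).
\]
Every statistic \eqref{eq-word} can be expanded in modes (Lemma~\ref{lem-expand}). The conjugate of a mode is again a mode. Since $\Phi_\alpha$ is multilinear, we may normalize its arguments.

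A \emph{weight} is a Borel function $w:\R\to[0,N]$ with $\langle w(W)^2\rangle\prec1$. A smooth $f:\R\to\C$ is \emph{regular} with respect to $w$ if, for all $n\ge0$,
\begin{equation}\label{eq-reg}
|f^{(n)}(y)|\le C_nN^nw(x)\qquad\text{whenever }|x-y|\le1/N .
\end{equation}

\begin{assumption}[Observables and test functions]\label{as-f}
The $A_j$ are deterministic with $\langle A_j\rangle=0$ and $\langle A_jA_j^*\rangle\le1$. There are weights $w_j$ such that one of the following holds.
\begin{itemize}
\item[(1)] [General entries] $f_j=f_j^{\mathrm{reg}}+r_j$, where $f_j^{\mathrm{reg}}$ is regular with respect to $w_j$, and $r_j$ is a Borel function with $|r_j|\le N$ and $N^{-1/2}\sum_i|r_j(\lambda_i)|\prec\omega$ for some $\omega\le1$.
\item[(2)] [Smooth entries] $W$ has smooth entries, and $f_j$ is a Borel function with $|f_j(y)|\le w_j(x)$ whenever $|x-y|\le2/N$. Here we set $\omega=0$.
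\end{itemize}
\end{assumption}
The error terms are expressed through $\omega$ and
\[
\theta_A=N^{-1/2}\max\{1,\max_j\|A_j\|\},\qquad\theta_f=N^{-1/2}\max_j\sup w_j .
\]
One should think of $\theta_A^{-2}$ and $\theta_f^{-2}$ as effective ranks.

\begin{example}\label{ex}
(a) Constant weights cover all $f$ with $|f^{(n)}|\le C_nN^n$, such as $\re^{\ri tx}$ for $|t|\lesssim N$. In Case 2 they cover all bounded Borel functions. Here $\theta_f\sim N^{-1/2}$ and $\omega=0$.

(b) Let $\phi\ge0$ be smooth, even, supported in $[-1,1]$, and of integral one, and put $\phi_\eta=\eta^{-1}\phi(\cdot/\eta)$. For bounded $f$ take $f^{\mathrm{reg}}=f*\phi_{1/N}$. By Theorem~\ref{thm-known}(ii), $\sum_i|r(\lambda_i)|$ is dominated by the sum of the oscillations of $f$ on the intervals $[\frac{l-2}N,\frac{l+2}N]$, $|l|\le4N$. So a fixed $f$ in $C^s$ or $H^s$, $1/2<s<1$, is admissible with $\omega=N^{1/2-s}$.

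(c) Let $f$ have total variation $\lesssim1$ and vanish outside a union $S$ of boundedly many intervals, with $\varrho=\rho_{sc}(S)\ge1/N$. Then $\varrho^{-1/2}f$ is admissible, with $w$ equal to $\varrho^{-1/2}$ on the $2/N$-neighborhood of $S$ and zero elsewhere, and with $\theta_f=\omega=(N\varrho)^{-1/2}$. The set $S$ may contain an edge.
\end{example}

\subsection{The Size of the Modes}
\begin{theorem}\label{thm-size}
Under Assumption~\ref{as-f} we have $\Phi_\alpha\prec1$.
\end{theorem}
Without the normalization, this bounds $\Phi_\alpha$ by $\prod_j\langle w_j(W)^2\rangle^{1/2}\langle A_jA_j^*\rangle^{1/2}$. By the next theorem this is, in general, the true size.

\subsection{Statement of the Multi-Point Functional CLT}
Let $\mathsf c_1(f)=\langle Wf(W)\rangle$ and $\mathsf c_2(f)=\langle(W^2-1)f(W)\rangle$. Define
\[
\mu(\alpha)=\kappa_4\cdot\begin{cases}
\langle A_1\odot A_2\rangle\,\mathsf c_2(f_1)\mathsf c_2(f_2),&k=2,\\
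\langle A_1\odot A_3\rangle\langle A_2\odot A_4\rangle\prod_{j=1}^4\mathsf c_1(f_j),&k=4,\\
0,&\text{otherwise.}\end{cases}
\]
Set $\Sigma(\alpha,\alpha')=0$ if the lengths differ. If both equal $k$, set, with indices modulo $k$,
\begin{equation}\label{eq-Sigma}
\Sigma(\alpha,\alpha')=\sum_{c=1}^k\prod_{j=1}^k\langle\mathring f_j\mathring f'_{c-j}\rangle\langle A_jA'_{c-j-1}\rangle+\kappa_4\Sigma_\kappa(\alpha,\alpha').
\end{equation}
Here $\Sigma_\kappa=\langle A_1\odot A_1'\rangle\mathsf c_2(f_1)\mathsf c_2(f_1')$ for $k=1$,
\[
\Sigma_\kappa=\big(\langle A_1\odot A_1'\rangle\langle A_2\odot A_2'\rangle+\langle A_1\odot A_2'\rangle\langle A_2\odot A_1'\rangle\big)\prod_{j=1}^2\mathsf c_1(f_j)\mathsf c_1(f_j')
\]
for $k=2$, and $\Sigma_\kappa=0$ for $k\ge3$. The sum in \eqref{eq-Sigma} is the Haar covariance of \cite{MSS}. Both $\mu$ and $\Sigma$ depend on $W$ only through $\nu_W$. To record the joint law with the eigenvalues, we use
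\begin{equation}\label{eq-Xi}
\Xi=\re^{\ri\Tr g(W)},\qquad g:\R\to\R\text{ smooth},\quad\|g^{(n)}\|_{L^1}\le C_nN^{n-1}\text{ for }n\ge1 .
\end{equation}
For instance, $g$ may be zero, or any function of bounded variation convolved with $\phi_{1/N}$.

\begin{theorem}[Multi-point functional CLT]\label{thm-CLT}
Let $\alpha_1,\dots,\alpha_p$ be multi-indices of fixed lengths whose entries satisfy Assumption~\ref{as-f}. For every $\eps>0$,
\begin{equation}\label{eq-CLT}
\E\Big[\Xi\prod_{l=1}^p\Phi_{\alpha_l}\Big]=\E\Big[\Xi\sum_Q\prod_{\{l\}\in Q}\mu(\alpha_l)\prod_{\{l,l'\}\in Q}\Sigma(\alpha_l,\alpha_{l'})\Big]+\cO\big(N^\eps(\theta_A+\theta_f^2+\omega)\big),
\end{equation}
where $Q$ runs over the partitions of $[p]$ into singletons and pairs.
\end{theorem}
This is Wick's rule for a Gaussian family with mean $\mu$ and covariance $\Sigma$. The term $\theta_A$ cannot be improved: for diagonal $A$, the third cumulant of $\Tr WA$ is $N^{-3/2}\E\chi_d^3\sum_aA_{aa}^3$.

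\subsection{Discussion of the Multi-Point Functional CLT}
Let $\mu_{sc},\Sigma_{sc}$ be obtained from $\mu,\Sigma$ by replacing $\nu_W$ with $\rho_{sc}$. Then $\Sigma_{sc}$ is a covariance: the sum in \eqref{eq-Sigma} is a Gram form, $\Sigma_\kappa$ is the same form after an orthogonal projection, and $\kappa_4\ge-1$. The replacement is justified even on and below the scale $1/N$.

\begin{proposition}\label{prop-LLN}
For fixed $C$, we have $\E|\langle h(W)\rangle-\int h\,\dx\rho_{sc}|\to0$ uniformly over $h$ with $|h|\le1$ and Lipschitz constant at most $CN$. For smooth entries, the convergence is uniform over all Borel functions with $|h|\le1$.
\end{proposition}

Together with Theorem~\ref{thm-CLT}, this gives the following at once.

\begin{corollary}\label{cor-bounded}
Let the $A_j$ be traceless with $\|A_j\|\lesssim1$. Suppose that $|f_j^{(n)}|\le C_nN^n$ for all $n\ge0$, or that $W$ has smooth entries and the $f_j$ are any Borel functions with $|f_j|\lesssim1$. Then the joint moments of the modes differ by $o(1)$ from those of a Gaussian family with mean $\mu_{sc}$ and covariance $\Sigma_{sc}$.
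\end{corollary}

We now return to \eqref{eq-word}.

\begin{lemma}\label{lem-expand}
Let $\|A_j\|\lesssim1$, with $a$ of the $A_j$ traceless. Then
\begin{equation}\label{eq-expand}
\Tr\big(f_1(W)A_1\cdots f_k(W)A_k\big)=N\varphi(\nu_W)+\sum_\beta P_\beta(\nu_W)\Phi_\beta .
\end{equation}
The sum has boundedly many terms. Each $\beta$ consists of products of the $f_j$ and of bounded traceless matrices. The functions $\varphi(\nu)$ and $P_\beta(\nu)$ are polynomials, with bounded coefficients, in the numbers $\int\prod_{j\in S}f_j\,\dx\nu$, $\emptyset\ne S\subseteq[k]$. Their monomials have degree at least $a/2+1$ and $(a-|\beta|)/2$, respectively. Moreover, $\varphi(\nu)$ is the mixed moment of $f_1(x)A_1\cdots f_k(x)A_k$ for a variable $x$ of law $\nu$ that is free from the $A_j$.
\end{lemma}

\begin{corollary}[Mesoscopic scales]\label{cor-meso}
In Lemma~\ref{lem-expand}, let $f_1,\dots,f_k$ be as in Example~\ref{ex}(c), with a common set $S$. Then
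\[
\varrho^{-a/2}\Big(\Tr\big(f_1(W)A_1\cdots f_k(W)A_k\big)-N\varphi(\rho_{sc})\Big)=\Big(\Tr h(W)-N\!\int h\,\dx\rho_{sc}\Big)+X+\cO_\prec\Big(\frac1{N\varrho}\Big),
\]
where $X=\varrho^{-a/2}\sum_\beta P_\beta(\rho_{sc})\Phi_\beta$, and $h$ is a deterministic linear combination of products of the $f_j$ with bounded coefficients. Let $\xi$ be the Gaussian variable whose mean and covariance are obtained from $\mu_{sc},\Sigma_{sc}$ by linearity. For every polynomial $\psi$,
\[
\E\big[\Xi\,\psi(X,\overline X)\big]=\E[\Xi]\,\E\psi(\xi,\overline\xi)+\cO\big(N^\eps(N\varrho)^{-1/2}\big).
\]
\end{corollary}
For the test functions of \cite{Reker} we have $\|h''\|_{L^1}\le N^{1-c}$, so $\Tr(h-h*\phi_{1/N})(W)\prec N^{-c}$. Taking $g$ to be a multiple of $h*\phi_{1/N}$ shows that $X$ is asymptotically independent of $\Tr h(W)$. The multi-point CLT thus follows from the tracial one \cite{HK,CES-CLT,LSX} on every mesoscopic scale, at the natural size $\varrho^{a/2}$.

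\subsection{Application to Thermalization Problems}
Let $A(t)=\re^{\ri tW}A\re^{-\ri tW}$. We call $t=t_N$ \emph{admissible} if $|t|\lesssim N$ or if $W$ has smooth entries.

\begin{corollary}\label{cor-therm}
For admissible $t_1,\dots,t_k$ and $\|A_j\|\lesssim1$, we have
\[
\langle A_1(t_1)\cdots A_k(t_k)\rangle=\varphi(\nu_W)+\cO_\prec(1/N),
\]
where $\varphi$ corresponds to $f_j(x)=\re^{\ri(t_j-t_{j-1})x}$ and $t_0=t_k$. If $A,B$ are Hermitian, traceless and bounded, and $t=t_N\to\infty$ is admissible, then the moments of
\[
\xi_N=N\big(\langle A(t)B\rangle-|\langle\re^{\ri tW}\rangle|^2\langle AB\rangle\big)
\]
differ by $o(1)$ from those of a centered Gaussian variable of variance $\langle A^2\rangle\langle B^2\rangle$.
\end{corollary}
This variance was found in \cite{Reker} for $\kappa_4=0$, with $N\to\infty$ taken before $t\to\infty$.

\begin{remark}
Some assumption like admissibility is necessary. If the entries take finitely many values, there are finitely many possible eigenvalues for each $N$. Dirichlet's approximation theorem then gives $t_N\to\infty$ with $\|\re^{\ri t_NW}-\Id\|\le N^{-2}$ for every realization, and $\xi_N\to0$. For the same reason, Corollary~\ref{cor-bounded} fails for general Borel functions in this case. We do not determine how far beyond $t\sim N$ the CLT persists for such entries.
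\end{remark}

\section{Comparison with the Haar Conjugate}\label{sect-comp}
\subsection{The CLT for Regular Functions}
Call $f$ \emph{$\delta$-regular} if \eqref{eq-reg} holds with $N^{n(1+\delta)}$ in place of $N^n$. Let $m=\sum_l|\alpha_l|$. Number all pairs $(f_j,A_j)$ by $j\in[m]$, and let $\gamma$ be the permutation of $[m]$ whose cycles are the modes. Define
\[
F(W;M_1,\dots,M_m)=\Xi\,\Tr_\gamma(B_1M_1\otimes\dots\otimes B_mM_m).
\]
Each \emph{block} $B_j$ is either $\mathring f_j$, with $f_j$ supported in $[-4,4]$ and $\delta$-regular with respect to a weight $w_j$, or the constant matrix $N^{-1/2}\Id$.

\begin{proposition}\label{prop-reg}
For all $m$ and $\eps>0$ there is $\delta>0$ with the following property. If the $A_j$ satisfy Assumption~\ref{as-f}, then $|\E F(W;A_1,\dots,A_m)|\lesssim N^\eps$. If no block is constant, then \eqref{eq-CLT} holds with $\omega=0$.
\end{proposition}

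\subsection{Statement of the Comparison Theorem}
Consider the space spanned by the tensors
\[
\tau=M_1\otimes\dots\otimes M_m\otimes\partial_{X_1}\cdots\partial_{X_n},\qquad M_j,X_s\in\M,\quad n\ge0 .
\]
It is a module over the commutative algebra of differential operators with constant coefficients. We call the positions of the $M_j$ \emph{main slots} and those of the $X_s$ \emph{derivative slots}. A unitary $V$ acts by conjugating every slot, written $V\cdot\tau$. The corresponding derivation, induced by $M\mapsto[X,M]$, is $\ad_X$. Let $\HH\tau=\int V\cdot\tau\,\dx V$ be the Haar average, and define
\[
\cE(\tau)=\E\,\partial_{X_1}\cdots\partial_{X_n}F(W;M_1,\dots,M_m),\qquad\cH(\tau)=\cE(\HH\tau).
\]
Since $F(VWV^*;VM_1V^*,\dots)=F(W;M_1,\dots)$, the functional $\cH$ is $\cE$ with $W$ replaced by its Haar conjugate.

The joint cumulants of order $n$ of the entries define the operator
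\begin{equation}\label{eq-K}
K_n=\frac1{n!}\sum\kappa(W_{a_1b_1},\dots,W_{a_nb_n})\partial_{a_1b_1}\cdots\partial_{a_nb_n}=N^{-n/2}\sum_{r=0}^n\sum_{a,d}\kappa^{n,r}_{ad}\,\partial_{ad}^r\partial_{da}^{n-r}.
\end{equation}
The coefficients $\kappa^{n,r}_{ad}$ depend only on $n$, $r$ and the sign of $a-d$, and $\kappa^{4,2}_{ad}=\kappa_4/8$ for $a\ne d$. The operator $K_2$ is the same as for the GUE, so it is invariant. Given $n_0$, put $K=\sum_{n=3}^{n_0}K_n$, $K_n^\circ=K_n-\HH K_n$, and $K^\circ=K-\HH K$. Define operators $R_j$ by the formal power series
\begin{equation}\label{eq-R}
\sum_{j\ge0}s^jR_j=\frac{\exp(sK^\circ)}{\HH\exp(sK^\circ)} .
\end{equation}
Formally, at $s=1$ this is the ratio of the moment generating functions of $W$ and of its Haar conjugate.

\begin{theorem}[Comparison]\label{thm-comp}
For all $m$ and $D$ there are $n_0\ge4$, $J\ge m$ and $\delta_0>0$ such that, if $\delta\le\delta_0$ and $\tau=M_1\otimes\dots\otimes M_m$ with $\|M_j\|\le1$, then
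\[
\cE(\tau)=\sum_{j=0}^J\cH(R_j\tau)+\cO(N^{-D}).
\]
\end{theorem}

\section{Proofs}\label{sect-proofs}
Sections~\ref{sect-haar}--\ref{sect-reg} use the setting of Section~\ref{sect-comp}. In $N^{\Od}$, the implicit constant may depend on the number of slots but not on $\delta$. Only boundedly many slots will occur, and $\delta$ is chosen last. Each derivative of $F$ is deterministically bounded by a power of $N$, so the complements of events of very high probability can be ignored in expectations.

We call $\tau$ \emph{elementary of type $(q,n)$} if all its matrices have norm at most one, it has at most $n$ derivative slots, and all slots have rank at most one except for at most $q$ main slots.

\subsection{Derivative Bounds and Haar Averages}\label{sect-haar}
Derivatives of a matrix function are given by divided differences:
\begin{equation}\label{eq-DK}
\Tr\big(X_0\,\partial_{X_1}\cdots\partial_{X_n}f(W)\big)=\sum_\varsigma\sum_{i_0,\dots,i_n}f[\lambda_{i_0},\dots,\lambda_{i_n}]\prod_{s=0}^n\langle\bu_{i_s},X_s\bu_{i_{\varsigma(s)}}\rangle,
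\end{equation}
where $\varsigma$ runs over the permutations of $\{0,\dots,n\}$ with a single cycle. Let $\mathsf k_{ij}=(1+N|\lambda_i-\lambda_j|)^{-1}$. If $f$ is $\delta$-regular with respect to a function $w$, then
\begin{equation}\label{eq-dd}
|f[\lambda_{i_0},\dots,\lambda_{i_n}]|\lesssim N^{n(1+\delta)}\sum_{r=0}^nw(\lambda_{i_r})\prod_{s\ne r}\mathsf k_{i_ri_s}.
\end{equation}
Indeed, if the points have diameter $\Delta\le1/N$, this follows from the bound on $f^{(n)}$. Otherwise, apply the recursion for divided differences to the two extreme points, and use induction and $1/\Delta\le2N\mathsf k_{i_ri_s}$.

Let $\cW$ be the set of Hermitian matrices that differ from $W$ in only one pair of entries $(a,b),(b,a)$, and there by at most $2N^{-1/2+\delta}$. By the resolvent identity, Theorem~\ref{thm-known}(i) persists on $\cW$ with the constant $3$. Take imaginary parts there. For any deterministic unit vector $x$, with very high probability every $W'\in\cW$ satisfies $|\langle x,\bu_i\rangle|^2\le N^{-1+\Od}$ and has at most $N^{\Od}$ eigenvalues in each interval of length $1/N$. In particular,
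\begin{equation}\label{eq-ksum}
\max_i\sum_j\mathsf k_{ij}\le N^{\Od}.
\end{equation}
For deterministic $X_s$ of rank one and norm at most one, \eqref{eq-DK}--\eqref{eq-ksum} give
\begin{equation}\label{eq-deriv}
\big|\Tr\big(X_0\,\partial_{X_1}\cdots\partial_{X_n}f(W')\big)\big|\le N^{\Od}\langle w(W')\rangle,\qquad W'\in\cW .
\end{equation}
If $w$ is a weight, the right-hand side is at most $N^{\Od}$ at $W'=W$, and at most $N^{1+\Od}$ on $\cW$.

Since $\partial_{X_0}\Tr g(W)=\Tr(X_0g'(W))$, the derivatives of $\Xi$ are $\Xi$ times sums of products of the forms \eqref{eq-DK} for $g'$. This function is regular with respect to $w_0(x)=\sum_nN^{-n}\sup_{|y-x|\le1/N}|g^{(n+1)}(y)|$, where we sum over the finitely many $n$ that occur. By \eqref{eq-Xi}, $\sum_l\sup_{[l/N,(l+1)/N]}w_0\lesssim N$, so $\langle w_0(W')\rangle\le N^{\Od}$ on $\cW$. Altogether, for elementary $\tau$ and with very high probability,
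\begin{equation}\label{eq-crude}
\sup_{W'\in\cW}|\partial_{X_1}\cdots\partial_{X_n}F(W';M_1,\dots,M_m)|\le N^{3m+\Od}.
\end{equation}
The point is that the exponent $3m$ does not grow with $n$.

\medskip
We next compute $\cH$. The Leibniz rule distributes the derivative slots among $B_1,\dots,B_m$ and $\Xi$. Fix a distribution, and let $I$ be the set of all slots. Let $I_j$ consist of the main slot $j$ and the derivative slots given to $B_j$. Extend $\gamma$ to $I$ by the identity. Consider the multilinear form $\beta=\beta_0\otimes\beta_1\otimes\dots\otimes\beta_m$ on $\M^{\otimes I}$, where $\beta_0$ is the derivative of $\Xi$ and
\[
\beta_j\big(Y,(X_s)_s\big)=\Tr\Big(Y\prod_{s\in I_j\setminus\{j\}}\partial_{X_s}B_j\Big).
\]
For a permutation $\sigma$ of $I$, put $P_\sigma=\sum_i\bigotimes_sE_{i_si_{\sigma(s)}}$ and $\mathsf b_\sigma=N^{-|I|}\E\beta(P_\sigma)$. We call the block $j\in[m]$ \emph{closed} for $\sigma$ if $\sigma(I_j)=I_j$ and $\sigma(j)\ne j$. Let $\cN(\sigma)\subseteq[m]$ be the set of blocks that are not closed.

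\begin{lemma}\label{lem-haar}
We have $\cH(\tau)=\sum\sum_\pi\mathsf h_\pi\Tr_{\pi\gamma}(\tau)$, where the outer sum is over the distributions, $\pi$ runs over the permutations of $I$, and
\[
|\mathsf h_\pi|\le N^{-|\cN(\pi)|/2+\Od}.
\]
If no block in $\cN(\pi)$ has a derivative slot, then $|\mathsf h_\pi-\mathsf b_\pi|\le N^{-|\cN(\pi)|/2-1+\Od}$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq-b}
|\mathsf b_\sigma|\le N^{-|\cN(\sigma)|/2+\Od}.
\end{equation}
In $\beta(P_\sigma)$, the index $i_s$ is shared by the slots $s$ and $\sigma^{-1}(s)$. First sum over the indices shared within a single factor, treating each form for $g'$ in $\beta_0$ as a separate factor. This leaves one tensor per factor. By Cauchy--Schwarz, the remaining contraction is bounded by the product of their Hilbert--Schmidt norms.

These norms may be computed in the eigenbasis of $W$. For fixed $\varsigma$, a contraction of \eqref{eq-DK} identifies some of the indices $i_0,\dots,i_n$. Each resulting class of indices is either summed or free, and we need the $\ell^2$ norm of the result as a function of the free classes. In \eqref{eq-dd}, keep one factor $\mathsf k$ for each class not containing $i_r$, and bound the other factors by one. Now use \eqref{eq-ksum}, together with Schur's test if the class of $i_r$ is summed and another class is free. We obtain the bound
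\[
N^{n+\Od}\Big(\sum_iw(\lambda_i)^2\Big)^{1/2}\ \text{ if some class is free},\qquad N^{n+\Od}\sum_iw(\lambda_i)\ \text{ otherwise}.
\]
For $g'$, both bounds are at most $N^{n+1+\Od}$, which is one power of $N$ per slot. For $f_j$ they are
\begin{equation}\label{eq-partial}
N^{|I_j|-1/2+\Od}\ \text{ if }\sigma(I_j)\ne I_j,\qquad N^{|I_j|+\Od}\ \text{ if }\sigma(I_j)=I_j .
\end{equation}
It remains to account for the centering in $B_j=\mathring f_j$. If $\sigma(j)=j$, then $\beta(P_\sigma)=0$, because all derivatives of $B_j$ are traceless. Otherwise the centering contributes $N^{-1}$ times a contraction of \eqref{eq-DK}, tensored with at most one identity matrix. Its norm is at most $N^{|I_j|-1/2+\Od}$, so \eqref{eq-partial} holds for $\beta_j$. A constant block contributes only if $I_j=\{j\}$, and then at most $N^{1/2}$. This proves \eqref{eq-b}.

By Schur--Weyl duality, the Haar average of $\E\beta$ has the form $\sum_\pi\mathsf h_\pi\Tr_\pi$. It agrees with $\E\beta$ on the invariant tensors $P_\sigma$. Hence $\sum_\pi N^{-|\pi\sigma^{-1}|}\mathsf h_\pi=\mathsf b_\sigma$, where $|\cdot|$ is the minimal number of transpositions. A Neumann series gives
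\[
\mathsf h_\pi=\mathsf b_\pi+\sum_\sigma\cO\big(N^{-\max\{1,|\pi\sigma^{-1}|\}}\big)\mathsf b_\sigma .
\]
The permutations $\pi$ and $\sigma$ differ at no more than $2|\pi\sigma^{-1}|$ points, so $|\cN(\sigma)|\ge|\cN(\pi)|-2|\pi\sigma^{-1}|$. This gives the first estimate. A block without derivative slots is never closed. So under the additional hypothesis, $\cN(\sigma)\supseteq\cN(\pi)$ for all $\sigma$, which gives the second estimate.

Finally, the Leibniz term of $F$ equals $\beta$ evaluated with the tensor
\[
\sum_{a,b\in[N]^m}\prod_j(M_j)_{b_ja_{\gamma(j)}}\bigotimes_jE_{b_ja_j}
\]
in the main slots. On this argument, $\Tr_\pi$ takes the value $\Tr_{\pi\gamma}(\tau)$.
\end{proof}

\subsection{Graph Sums}\label{sect-graph}
Let $\Gamma$ be a connected directed multigraph with $v$ vertices, all of degree at least three, where a loop counts twice. Each edge $e=(e_-,e_+)$ carries a matrix $G_e$ with $\|G_e\|_{\HS}\le1$ and $\|G_e\|\le\theta\le1$. Each vertex $x$ carries a function $z_x$ on $[N]$ with $|z_x|\le1$. Put
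\[
\mathrm{val}(\Gamma)=\sum_{a\in[N]^v}\prod_xz_x(a_x)\prod_e(G_e)_{a_{e_-}a_{e_+}}.
\]
A \emph{figure eight} is a single vertex with two loops.

\begin{lemma}\label{lem-graph}
We have $|\mathrm{val}(\Gamma)|\le\prod_e\|G_e\|_{\HS}$. If $\Gamma$ is not a figure eight, then $|\mathrm{val}(\Gamma)|\le\theta$. If moreover $\theta=N^{-1/2}$, then $|\mathrm{val}(\Gamma)|\le N^{-v/12}$.
\end{lemma}

\begin{proof}
View $|G_e|$ as a function of the indices at its one or two endpoints. Every vertex lies on at least two edges. Summing over its index by H\"older's inequality replaces each incident function by its $\ell^2$ norm in that index. Doing this for all vertices gives the first bound.

Suppose that $\Gamma$ is not a figure eight. If $v=1$, there are at least three loops, and we bound one of them by $\theta$. If $v\ge2$, take an edge $e$ with distinct endpoints. If $e$ is not a bridge, both endpoints lie on at least three edges, so we may bound the entries of $G_e$ by $\theta$ and delete it. If $e$ is a bridge, then $\mathrm{val}(\Gamma)=\langle\xi,G_e\xi'\rangle$. The summation above, stopped before the endpoints of $e$, shows that $\|\xi\|,\|\xi'\|\le1$. This gives the second bound, and the third for $v\le2$.

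If $\theta=N^{-1/2}$, all rows and columns of $G_e$ have $\ell^1$ norm at most one. Sum along a spanning tree and bound each remaining edge by $N^{-1/2}$. There are at least $v/2+1$ such edges. This gives $N^{1/2-v/4}$, which is at most $N^{-v/12}$ for $v\ge3$.
\end{proof}

We now express $\cH(R_j\tau)$ through such graphs. By \eqref{eq-R}, $R_j$ is a linear combination of averages, over unitaries $V_1,\dots,V_j$, of products $\prod_{l=1}^jV_l\cdot K^\circ_{n_l}$. Apart from the term $(K^\circ)^j/j!$, at least one $V_l$ is Haar distributed. We call the factors \emph{copies}. Apply Lemma~\ref{lem-haar} and write $\tpi=\pi\gamma$.

If $\tpi$ maps the slots of some copy to themselves, the term vanishes, because every invariant functional vanishes on $K_n^\circ$. We \emph{discard} such $\pi$. For the others, split $K_n^\circ=K_n-\HH K_n$. The second part is again a conjugate of $K_n$, with Haar distributed $V_l$. Insert \eqref{eq-K}, and write $\kappa^{n,r}_{ad}$ as the integral of $\re^{\ri s(a-d)}$ against a complex measure of total mass $\cO(\log N)$. This is possible by the $L^1$ bound on the Dirichlet kernel.

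Each copy now gives two vertices, $a$ and $d$, of degree $n_l\ge3$. Each of its slots gives an edge, running from the column index of that slot to the row index of the next slot of a copy along the cycle of $\tpi$. The edge carries the matrix
\begin{equation}\label{eq-edge}
N^{-1/2}V_l^*MV_{l'},
\end{equation}
where $M$ is the product of the matrices of $\tau$ passed on the way, and $M=\Id$ if there are none. The factors $N^{-1/2}$ account for the prefactor in \eqref{eq-K}. The cycles of $\tpi$ that meet no copy are called \emph{pure}. Thus $\Tr_{\tpi}$ is the product of the values of the connected components and of the traces along the pure cycles.

\begin{lemma}\label{lem-high}
If $\tau$ is elementary with $n$ derivative slots, then $|\cH(R_j\tau)|\le N^{m-(j-m-n)_+/12+\Od}$.
\end{lemma}

\begin{proof}
A pure cycle contributes at most $N$, and at most one if it contains a derivative slot. So the pure cycles contribute at most $N^m$. Lemma~\ref{lem-graph} applies with $\theta=N^{-1/2}$. Suppose that both vertices of a copy are figure eights. Since $\pi$ was not discarded, one of their loops passes through a slot of $\tau$. There are at most $m+n$ such copies. Every other copy has a vertex that gains $N^{-1/12}$.
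\end{proof}

\subsection{Proof of Theorem~\ref{thm-comp} (Comparison)}
Set $\eps_0=N^{-D-m-2}$. Choose $n_0\ge4$ with $3m+2-n_0/2\le-D-m-3$. Let $L=3(4m+\lceil D\rceil+1)$ and $n_*=2n_0L$. We then take $J$ large, and finally $\delta$ so small that all factors $N^{\Od}$ below are at most $N$.

\medskip
\underline{Step 1: The hierarchy.} Let $X=E_{ab}$ and let $\tau$ be elementary of type $(m,n_*)$. We claim that
\begin{equation}\label{eq-ward}
\cE\big(\ad_X\tau+(\ad_XK)\tau\big)=\cO(\eps_0).
\end{equation}
Let $G(W)=\partial_{X_1}\cdots\partial_{X_n}F(W;M_1,\dots,M_m)$. It is unchanged if $W$ and all slots are conjugated by the same unitary. Differentiating this identity and extending complex-linearly in $X$ gives
\[
\cE(\ad_X\tau)=-\E\,\partial_{[X,W]}G=-\sum_{c,d}\E\,W_{cd}\,\partial_{[X,E_{cd}]}G .
\]
The sum has $\cO(N)$ nonzero terms. Apply the cumulant expansion in $W_{cd}$ up to cumulants of order $n_0$. The terms of order $n$ add up to $-\cE((\ad_XK_n)\tau)$, and $\ad_XK_2=0$. By \eqref{eq-crude}, the remainder is at most $N^{3m+1-n_0/2+\Od}$. This proves \eqref{eq-ward}.

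\medskip
\underline{Step 2: An explicit solution.} Put $\widetilde\cE(\tau)=\sum_{j\le J}\cH(R_j\tau)$. The denominator in \eqref{eq-R} is invariant. Therefore $R_0=1$, and for $j\ge1$,
\[
\HH R_j=0,\qquad\ad_XR_j=(\ad_XK)R_{j-1}.
\]
The first identity shows that $\widetilde\cE=\cE$ on invariant tensors. Since $\cH\circ\ad_X=0$, the second gives
\[
\widetilde\cE\big(\ad_X\tau+(\ad_XK)\tau\big)=\cH\big(R_J(\ad_XK)\tau\big).
\]
By Lemma~\ref{lem-high}, this is $\cO(\eps_0)$ for large $J$. Hence $\cF=\cE-\widetilde\cE$ satisfies \eqref{eq-ward} and $\cF\circ\HH=0$.

Let $\|\cF\|_{q,n}$ be the supremum of $|\cF|$ over elementary tensors of type $(q,n)$, with $\|\cF\|_{-1,n}=0$. By \eqref{eq-crude} and Lemma~\ref{lem-high}, $\|\cF\|_{m,n_*}\lesssim N^{3m+1}$.

\medskip
\underline{Step 3: Stability.} We show that for $n'=n+2n_0\le n_*$,
\begin{equation}\label{eq-stab}
\|\cF\|_{q,n}\lesssim(\log N)^2\big(N^{-1/2}\|\cF\|_{q,n'}+N^{1/2}\|\cF\|_{q-1,n'}+N\eps_0\big).
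\end{equation}
Consider the Casimir operator $\cC=N^{-1}\sum_{a,b}\ad_{E_{ab}}\ad_{E_{ba}}$. On the irreducible representation with highest weight $\ell\ne0$, it equals $N^{-1}(\sum_i\ell_i^2+\sum_{i<j}(\ell_i-\ell_j))\ge1$. Hence $\|\re^{-T\cC}\tau-\HH\tau\|_{\HS}\le\re^{-T}\|\tau\|_{\HS}$. For $T=(\log N)^2$ we obtain
\[
\cF(\tau)=\int_0^T\cF(\cC\re^{-t\cC}\tau)\,\dx t+\cO(\eps_0).
\]
Here $\re^{-t\cC}\tau$ is the average of $V\cdot\tau$ over the heat kernel of the unitary group, and $V\cdot\tau$ has the same type as $\tau$. So it suffices to bound $\cF(\cC\tau)$ by the bracket in \eqref{eq-stab}, for $\tau$ elementary of type $(q,n)$.

We use two observations. First, $[E_{ba},M]$ is a sum of two matrices of rank at most one and norm at most $\|M\|$, and $[E_{ba},xy^*]=x_ae_by^*-\overline{y_b}\,xe_a^*$. Thus $\ad_{E_{ba}}\tau$ is a sum of boundedly many terms of two kinds:
\begin{itemize}
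\item elementary tensors of type $(q-1,n)$;
\item elementary tensors of type $(q,n)$ multiplied by $x_a$ or $\overline{y_b}$, where $\|x\|,\|y\|\le1$. The average of $|x_a|$ over $a$ is at most $N^{-1/2}$, and likewise for $|y_b|$.
\end{itemize}
Second, $\ad_{E_{ab}}K_r$ is $N^{-r/2}$ times a sum over $d\in[N]$ of boundedly many monomials $\mathsf D$ with bounded coefficients. Each is a product of $r$ factors from $\{\partial_{ad},\partial_{da},\partial_{bd},\partial_{db}\}$.

Apply \eqref{eq-ward} to $\ad_{E_{ba}}\tau$. Writing $\mathrm{Av}$ for an average over indices, we get
\[
|\cF(\cC\tau)|\lesssim\sum_{r=3}^{n_0}N^{2-r/2}\,\mathrm{Av}_{a,b,d}\sum_{\mathsf D}\big|\cF(\mathsf D\,\ad_{E_{ba}}\tau)\big|+N\eps_0 .
\]
By the first observation, the terms with $r\ge4$ are bounded as required, and so are the terms of the first kind with $r=3$. For the terms of the second kind with $r=3$, it suffices to prove that
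\begin{equation}\label{eq-odd}
\mathrm{Av}_d|\cF(\mathsf D\tau')|\lesssim N^{-1/2}\|\cF\|_{q,n'}+\|\cF\|_{q-1,n'}+\eps_0
\end{equation}
for fixed $a,b$ and any $\tau'$ of type $(q,n)$ that does not depend on $d$.

The values $d\in\{a,b\}$ contribute $\cO(N^{-1}\|\cF\|_{q,n'})$. For all other $d$, we have $\ad_{E_{dd}}\mathsf D=c\,\mathsf D$ with an odd integer $c$. So
\[
c\,\cF(\mathsf D\tau')=\cF\big(\ad_{E_{dd}}(\mathsf D\tau')\big)-\cF\big(\mathsf D\,\ad_{E_{dd}}\tau'\big).
\]
By \eqref{eq-ward} and the second observation, the first term is $\cO(N^{-1/2}\|\cF\|_{q,n'}+\eps_0)$. The average of the second is bounded by the first observation. This proves \eqref{eq-odd}, and hence \eqref{eq-stab}.

For $\Lambda_n=\max_{0\le q\le m}N^{-q}\|\cF\|_{q,n}$, we obtain $\Lambda_n\le N^{-1/3}\Lambda_{n+2n_0}+N^2\eps_0$. After $L$ iterations, $\Lambda_0\lesssim N^{-D-m}$. Thus $\|\cF\|_{m,0}\lesssim N^{-D}$.\qed

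\subsection{Proof of Proposition~\ref{prop-reg} (CLT for Regular Functions)}\label{sect-reg}
Apply Theorem~\ref{thm-comp} to $M_j=N^{-1/2}A_j$ with $D=m/2+1$. Up to $\cO(1/N)$, the expectation of $F(W;A_1,\dots,A_m)$ is the sum of the terms of Section~\ref{sect-graph} for $\tau=A_1\otimes\dots\otimes A_m$. Fix such a term, and write $\cN=\cN(\pi)$.

\medskip
\underline{Step 1: Power counting.} Let $\cL=\{j\in[m]:\tpi(j)\in[m]\}$. If $j\in\cL$, then $\pi$ maps the main slot $\gamma(j)$ to the main slot $\tpi(j)$, so neither of these blocks is closed. Hence
\begin{equation}\label{eq-links}
\gamma(\cL)\subseteq\cN,\qquad\tpi(\cL)\subseteq\cN .
\end{equation}
In particular, $\mathsf h_\pi$ supplies a factor $N^{-1/2}$ for each $j\in\cL$. Together with the factor in \eqref{eq-edge}, this normalizes every $A_j$ to $N^{-1/2}A_j$, whether it lies on an edge or on a pure cycle. These matrices, and $N^{-1/2}\Id$, have Hilbert--Schmidt norm at most one and operator norm at most $\theta_A$. By Lemma~\ref{lem-graph}, each term is at most $N^{\Od}$. This proves the first claim.

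Assume from now on that no block is constant. A term vanishes or is at most $N^{\Od}\theta_A$ unless all of the following hold:
\begin{itemize}
\item[(a)] $|\cL|=|\cN|$;
\item[(b)] every pure cycle has length two;
\item[(c)] every component is a figure eight;
\item[(d)] every edge passes through at most one $A_j$.
\end{itemize}
For (b) we used $\langle A_j\rangle=0$. For (d) we used that a product of two normalized matrices has Hilbert--Schmidt norm at most $\theta_A$. By (d), $\cL$ is the union of the pure cycles. By (a) and \eqref{eq-links}, $\cL=\gamma(\cL)=\cN$. So $\cN$ is a union of modes, it is preserved by $\pi$, and $\tpi$ is a pairing of $\cN$.

\medskip
\underline{Step 2: The copies.} By (c), every copy comes from the term $n=4$, $r=2$ of \eqref{eq-K}. Undo the Fourier representation and replace $\kappa^{4,2}_{aa}$ by $\kappa_4/8$. The correction is a vertex with four loops, so it costs $\cO(\theta_A)$. A vertex then contributes
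\[
1,\qquad\langle A_j\rangle=0,\qquad\text{or}\qquad\langle V^*A_jV\odot V^*A_{j'}V\rangle,
\]
according as none, one, or both of its loops carry a matrix. Since $\pi$ was not discarded, each copy in a nonzero term has a vertex of the last kind. For Haar distributed $V$ we have $\E|(V^*A_jV)_{aa}|^2\le1/N$, so such terms are negligible. Only the product $K_4^j/j!$ in $R_j$ remains, with all $V_l=\Id$.

Consider a copy, and suppose that both loops at its vertex $a$ carry a matrix. Then each of its two slots $E_{ad}$ is preceded in $\tpi$ by a main slot, and each of its two slots $E_{da}$ is followed by one. Let $s=\tpi(j)=\pi(\gamma j)$ be a slot $E_{ad}$. As $j\notin\cN$, the block $\gamma j$ is closed. So the $\pi$-cycle of $s$ stays in $I_{\gamma j}$, whose only main slot is $\gamma j$. Recall that $\pi=\tpi$ on derivative slots. There are two cases.
\begin{itemize}
\item No loop at $d$ carries a matrix. Then $s'=\pi(s)$ is a slot $E_{da}$, the cycle is $(\gamma j\ s\ s')$, and $A_{\gamma j}$ also sits at $a$. The two matrices at $a$ form one mode of length two, or two modes of length one.
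\item Both loops at $d$ carry a matrix. Then the cycle is $(\gamma j\ s)$, and $A_{\gamma j}$ sits at $d$. The same holds with $a$ and $d$ exchanged. The four matrices form one mode of length four, or two modes of length two, and they alternate between $a$ and $d$.
\end{itemize}
Once we know which matrices sit at which vertex, there are $2\cdot2$ ways to attach the slots to the matrices at $a$, and this determines the rest. Exchanging $a$ and $d$ gives another factor $2$. These factors cancel the $1/8$, and the labelings of the copies cancel the $1/j!$. So each copy produces exactly the matrix factor in $\mu$ or in $\kappa_4\Sigma_\kappa$.

We have also shown that all derivative slots lie in closed blocks. Each closed block $j$ is a single cycle with $s_j$ derivative slots, where $s_j=2$ in the first case and $s_j=1$ in the second. By Lemma~\ref{lem-haar}, we may replace $\mathsf h_\pi$ by
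\[
\mathsf b_\pi=N^{-|\cN|}\,\E\Big[\Xi\prod_{j\notin\cN}\mathsf a_{s_j}(f_j)\,\Tr_{\pi^{-1}}\Big(\bigotimes_{j\in\cN}\mathring f_j\Big)\Big],
\]
where
\[
\mathsf a_1(f)=N^{-2}\sum_{a,b}\partial_{ab}\mathring f_{ab},\qquad\mathsf a_2(f)=N^{-3}\sum_{a,b,c}\partial_{ac}\partial_{cb}\mathring f_{ab}.
\]
By \eqref{eq-deriv}, $|\mathsf a_s(f_j)|\le N^{\Od}$.

\medskip
\underline{Step 3: The pure cycles.} These contribute $N^{|\cN|/2}\prod\langle A_jA_{\tpi(j)}\rangle$, with one factor per cycle. So a cycle of $\pi$ in $\cN$ of length $c$ contributes $N^{-c/2}$ times the trace of a product of $c$ blocks. This is zero for $c=1$, and at most $N^{\Od}\min\{1,\theta_f\}^{c-2}$ for $c\ge2$. Since $|\cN|$ is even, the sum of $c-2$ over the cycles is even. Up to $N^{\Od}\theta_f^2$, we may thus assume that $\pi$ is also a pairing of $\cN$.

Then $\pi\gamma\pi=\gamma^{-1}$ on $\cN$. So $\pi$ maps each mode onto a mode of the same length by a reflection $j\mapsto c-j$, and $\tpi$ acts as $j\mapsto c-j-1$. A mode cannot be mapped onto itself, since one of these two maps would then have a fixed point. This yields the sum in \eqref{eq-Sigma}. We have obtained \eqref{eq-CLT} with $\mathsf a_s$ in place of $\mathsf c_s$.

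\medskip
\underline{Step 4: The coefficients.} Let $Y$ be a product of $\Xi$ and of factors $\mathsf a_s(f_j)$, $\langle W^s\mathring f_j\rangle$ and $\langle\mathring f_j\mathring f_{j'}\rangle$. By \eqref{eq-deriv}, applied also to $xf_j$, $x^2f_j$ and $f_jf_{j'}$, the variable $Y$ and its derivatives in coordinate directions are at most $N^{\Od}$. Let $Z$ be a matrix function whose entries have the same property, with $\|Z\|_{\HS}\le N^{1/2+\Od}$. A cumulant expansion gives
\begin{equation}\label{eq-loop}
\E\big[\langle WZ\rangle Y\big]=\E\Big[N^{-2}\sum_{a,b}(\partial_{ab}Z_{ab})\,Y\Big]+\cO(N^{-1/2+\Od}).
\end{equation}
Indeed, the terms $N^{-2}\sum Z_{ab}\partial_{ab}Y$ are bounded by Cauchy--Schwarz, and cumulants of order $n\ge3$ contribute $N^{1-n/2+\Od}$. For the $Z$ used below, the remainder is controlled by \eqref{eq-deriv} on $\cW$.

With $Z=\mathring f$, this replaces $\mathsf a_1(f)$ by $\langle W\mathring f\rangle$. With $Z=W\mathring f$, the identity $\Tr\mathring f=0$ gives
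\[
N^{-2}\sum_{a,b}\partial_{ab}Z_{ab}=\langle WZ'\rangle,\qquad Z'_{ac}=N^{-1}\sum_b\partial_{cb}\mathring f_{ab}.
\]
By \eqref{eq-partial}, $\|Z'\|_{\HS}\le N^{1/2+\Od}$. A second use of \eqref{eq-loop} shows that $\mathsf a_2(f)$ may be replaced by $\langle W^2\mathring f\rangle$. Finally, $\langle W^s\mathring f\rangle=\mathsf c_s(f)+\cO_\prec(1/N)$ by Theorem~\ref{thm-known}(ii). Choosing $\delta$ small completes the proof.\qed

\subsection{Proof of Theorems~\ref{thm-size} and~\ref{thm-CLT} (General Entries)}
Since $\|W\|\le3$ with very high probability, we may multiply all test functions by a fixed cutoff. If all $r_j=0$, Theorem~\ref{thm-CLT} is contained in Proposition~\ref{prop-reg}. The moment bound in that proposition and Markov's inequality give Theorem~\ref{thm-size}, even if some blocks are equal to $N^{-1/2}\Id$.

To include the $r_j$, let $Z=A_1B_2A_2\cdots B_sA_s$, where the blocks are regular or constant. We claim that
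\begin{equation}\label{eq-ETH}
\max_{i,i'}|\langle\bu_i,Z\bu_{i'}\rangle|\prec N^{-1/2}.
\end{equation}
We use positivity, as in \cite{CES-ETH}. For $x\in N^{-1}\mathbb Z\cap[-3,3]$, let $\psi_x(y)=\sqrt N\psi(N(y-x))$, where $\psi\ge0$ is a smooth bump equal to one on $[-1,1]$. By Theorem~\ref{thm-known}(ii), $\psi_x$ is regular with respect to a weight, and $\langle\psi_x(W)\rangle\prec N^{-1/2}$. So $\psi_x(W)$ is a regular block plus $\cO_\prec(1)$ times the constant block. Hence
\[
\sum_{i,i'}\psi_x(\lambda_i)\psi_{x'}(\lambda_{i'})|\langle\bu_i,Z\bu_{i'}\rangle|^2=\Tr\big(\psi_x(W)Z\psi_{x'}(W)Z^*\big)\prec1 .
\]
A union bound over $x,x'$ gives \eqref{eq-ETH}.

Now expand $\Phi_\alpha$ using
\[
\mathring f_j=\mathring f_j^{\mathrm{reg}}+\sum_ir_j(\lambda_i)\bu_i\bu_i^*+\cO_\prec(\omega)N^{-1/2}\Id .
\]
By \eqref{eq-ETH}, each factor of the second kind costs $N^{-1/2}\sum_i|r_j(\lambda_i)|\prec\omega$. So $\Phi_\alpha$ differs from its regular version by $\cO_\prec(\omega)$. The same holds for $\mu$ and $\Sigma$, since $\langle|r_j|^2(W)\rangle\prec\omega^2$.\qed

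\subsection{Proof of Theorems~\ref{thm-size} and~\ref{thm-CLT} (Smooth Entries)}\label{sect-smooth}
Fix $m$ and $\eps$, and take $\delta$ from Proposition~\ref{prop-reg}. We may assume that the $f_j$ vanish outside $[-3,3]$. We construct $\delta$-regular $\widetilde f_j$ such that both expectations in \eqref{eq-CLT} change by $\cO(1/N)$ when the $f_j$ are replaced by the $\widetilde f_j$. Both theorems then follow from Proposition~\ref{prop-reg}.

\medskip
\underline{Step 1: Matching moments.} Divide $\R$ into intervals $I$ of length $\ell=N^{-1-\delta}$, and fix a large integer $L$. On each $I$ there are $\widetilde f_j\in C_c^\infty(I)$ with $|\widetilde f_j^{(n)}|\le C_n\ell^{-n}\sup_I|f_j|$ and
\begin{equation}\label{eq-match}
\int_Ix^s\prod_{j\in S}\widetilde f_j\,\dx x=\int_Ix^s\prod_{j\in S}f_j\,\dx x,\qquad\emptyset\ne S\subseteq[m],\quad0\le s<L+2m .
\end{equation}
To see this, rescale so that $I=[0,1]$ and $|f_j|\le1$. Fix nonzero smooth bumps $\phi_S\ge0$ with disjoint supports in $(0,1)$, one for each $S$. On the support of $\phi_S$, set $\widetilde f_j=0$ for $j\notin S$ and $\widetilde f_j=\phi_S$ for $j\in S\setminus\{\min S\}$. Set $\widetilde f_{\min S}=\phi_Sp_S$ there, with a polynomial $p_S$ of degree less than $L+2m$. This piece affects \eqref{eq-match} only for subsets of $S$. We can therefore choose the $p_S$ in order of decreasing $|S|$, each time inverting the fixed Gram matrix $(\int x^{s+s'}\phi_S^{|S|})_{s,s'}$. The resulting $\widetilde f_j$ are $\delta$-regular with respect to $w_j$.

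\medskip
\underline{Step 2: Reduction to one eigenvalue.} Label the eigenvalues in uniformly random order, and give the eigenvectors independent uniform phases. Then $W=U\Lambda U^*$, where $(U,\lambda)$ has a density proportional to
\begin{equation}\label{eq-density}
\prod_{i<j}(\lambda_i-\lambda_j)^2\,p_N(U\Lambda U^*)
\end{equation}
with respect to Haar and Lebesgue measure. Here $p_N$ is the density of $W$.

Insert $\mathring f_j=\sum_if_j(\lambda_i)(\bu_i\bu_i^*-N^{-1}\Id)$ into both sides of \eqref{eq-CLT}, and sort the sums by coinciding indices. We obtain at most $N^{C(m)}$ terms $\E[\Xi\,Q(U)\prod_lh_l(\lambda_{i_l})]$ with distinct $i_l$ and $|Q|\le N^{C(m)}$. Each $h_l$ is a product of some of the $f_j$ and a polynomial of degree at most $2m$. Replace the $h_l$ one at a time, and condition on $U$ and on the other eigenvalues. By \eqref{eq-match}, it suffices to prove that
\begin{equation}\label{eq-wegner}
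\E\Big|\int h(x)\re^{\ri g(x)}\mathsf q(x)\,\dx x\Big|\lesssim\|h\|_\infty N^{-L\delta/4}
\end{equation}
and to take $L$ large. Here $h$ is orthogonal to the polynomials of degree less than $L$ on each $I$, and $\mathsf q$ is the density of $\lambda_1$ given $U,\lambda_2,\dots,\lambda_N$.

\medskip
\underline{Step 3: Smoothness of $\mathsf q$.} We have $\partial_X\log p_N(W)=-N\Tr(\widetilde WX)$, where $\widetilde W$ is Hermitian with entries
\[
\widetilde W_{aa}=N^{-1/2}V_d'(\sqrt NW_{aa}),\qquad\widetilde W_{ab}=N^{-1/2}(\partial_{\overline z}V_{od})(\sqrt NW_{ab})\quad(a<b).
\]
These entries are independent and centered, and $\sqrt N\widetilde W_{ab}$ has bounded moments. So $\|\widetilde W\|\prec1$ by the usual moment method. Fix a small $\delta'>0$. Let $\Omega$ be the event that $\|W\|\le3$ and that the following quantities are at most $N^{\delta'}$: the norm $\|\widetilde W\|$, all $\sqrt N|W_{ab}|$, all $N|\bu_i(a)|^2$, and the number of eigenvalues in any interval of length $1/N$. It has very high probability.

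Intervals $I$ that contain no $x_0$ with $(U,x_0,\lambda_2,\dots,\lambda_N)\in\Omega$ contribute at most $\|h\|_\infty\mathbb P(\Omega^c)$ to \eqref{eq-wegner}. For any other $I$, fix such an $x_0$. Let $I^*$ be the concentric interval of length $\ell^*=N^{-1-\delta/2}$. On $I^*$ write $\mathsf q\,\re^{\ri g}=\Pi\re^\psi$, where $\Pi$ is the product of the factors $(x-\lambda_j)^2$ with $|\lambda_j-x_0|\le1/N$. Then $\deg\Pi\lesssim N^{\delta'}$, and
\[
|\psi^{(n)}|\le N^{n+\cO(\delta')}\le(\ell^*)^{-n}\quad\text{on }I^*,\qquad1\le n\le L,
\]
for small $\delta'$. For the remaining Vandermonde factors this follows from the eigenvalue counts, and for $g$ from \eqref{eq-Xi}. For $\log p_N$, the first derivative at $x_0$ is at most $N\|\widetilde W\|$. Its derivatives of order $n\ge2$ are at most $N^{2-n/2+\cO(\delta')}$, by the bounds on the entries of $W$ and $\bu_1$.

Markov's polynomial inequality gives $\sup_{I^*}|\Pi^{(n)}|\le N^{\cO(\delta')}(\ell^*)^{-n-1}\int_{I^*}\Pi$. Therefore
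\[
\sup_{I^*}|(\mathsf q\,\re^{\ri g})^{(L)}|\le N^{\cO(\delta')}(\ell^*)^{-L-1}\int_{I^*}\mathsf q .
\]
Subtracting a Taylor polynomial, we see that $I$ contributes at most $\|h\|_\infty N^{\cO(\delta')}(\ell/\ell^*)^{L+1}\int_{I^*}\mathsf q$. Each point lies in $\cO(\ell^*/\ell)$ intervals $I^*$, and $\ell/\ell^*=N^{-\delta/2}$. Summing over $I$ proves \eqref{eq-wegner} for small $\delta'$.\qed

\subsection{Proof of Lemma~\ref{lem-expand} and Corollaries~\ref{cor-meso} and~\ref{cor-therm}}
\begin{proof}[Proof of Lemma~\ref{lem-expand}]
We use induction on $k$. For $k=1$ we have $\Tr f(W)A=N\langle f(W)\rangle\langle A\rangle+\Tr\mathring f\mathring A$. For $k\ge2$, split each $A_j$ into $\mathring A_j$ and a multiple of $\Id$. Terms containing $\Id$ are shorter products with at least $a$ traceless matrices. So we may assume that $a=k$.

Expanding $\Phi_\alpha$ expresses \eqref{eq-word} as $\Phi_\alpha$ plus a signed sum over $\emptyset\ne S\subseteq[k]$. Each term is $\prod_{j\in S}\langle f_j(W)\rangle$ times the trace with the factors $f_j$, $j\in S$, removed. For $S\ne[k]$, this trace is a shorter product with at least $k-2|S|$ traceless matrices, so the degree bounds are preserved. For $S=[k]$, we get a monomial of degree $k\ge k/2+1$ in $\varphi$. The same algebra applies in a free product, where all modes vanish. This identifies $\varphi$.
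\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-meso}]
For any product $f$ of the $f_j$, we have $|\int f\,\dx\rho_{sc}|\lesssim\varrho$ and $\int f\,\dx(\nu_W-\rho_{sc})\prec1/N$. Expand $N\varphi(\nu_W)$ around $\rho_{sc}$. By the degree bound, the linear term is $\varrho^{a/2}N\int h\,\dx(\nu_W-\rho_{sc})$, with $h$ as claimed. The remainder is $\cO_\prec(\varrho^{a/2}/(N\varrho))$.

Likewise, $|P_\beta(\rho_{sc})|\lesssim\varrho^{(a-|\beta|)/2}$, and $P_\beta(\nu_W)-P_\beta(\rho_{sc})\prec\varrho^{(a-|\beta|)/2}/(N\varrho)$. Now apply Theorems~\ref{thm-size} and~\ref{thm-CLT} to $\varrho^{-|\beta|/2}\Phi_\beta$, using Example~\ref{ex}(c). In this normalization, $\mu-\mu_{sc}$ and $\Sigma-\Sigma_{sc}$ are $\cO_\prec(1/(N\varrho))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-therm}]
The first claim follows from \eqref{eq-expand} and Theorem~\ref{thm-size}. For the second, put $f(x)=\re^{\ri tx}$. Then
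\[
\xi_N=\Tr\big(\mathring fA\mathring f^*B\big)+\langle f(W)\rangle\Tr\big(\mathring f^*BA\big)+\overline{\langle f(W)\rangle}\Tr\big(\mathring fAB\big).
\]
The three traces are modes, so they have bounded moments by Corollary~\ref{cor-bounded}. By Proposition~\ref{prop-LLN} and the Riemann--Lebesgue lemma, $\langle f(W)\rangle\to0$ in every $L^p$, so the last two terms are negligible. The integrals of $f$, $f^2$, $xf$ and $x^2f$ against $\rho_{sc}$ tend to zero, and $|f|^2=1$. For the first mode we therefore get $\mu_{sc}=o(1)$ and $\Sigma_{sc}=\langle A^2\rangle\langle B^2\rangle+o(1)$.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop-LLN} (Law of Large Numbers)}
Let $h$ be Lipschitz as in the first claim. For fixed $L$, set
\[
Z_E=\frac1L\sum_ih(\lambda_i)\,\phi\Big(\frac{N(\lambda_i-E)}L\Big),\qquad z_E=\rho_{sc}(E)\int h\Big(E+\frac{Ly}N\Big)\phi(y)\,\dx y .
\]
Then $\int Z_E\,\dx E=\langle h(W)\rangle$ and $\int z_E\,\dx E=\int h\,\dx\rho_{sc}+o(1)$.

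For fixed $E\in(-2,2)$, the rescaled test functions form a precompact family, so Theorem~\ref{thm-known}(iii) applies uniformly in $h$. For the sine process, the corresponding statistic has mean $z_E$ and variance $\cO(1/L)$. Hence $\Delta_N(E)=\sup_h\E|Z_E-z_E|$ satisfies $\limsup_N\Delta_N(E)\lesssim L^{-1/2}$.

Let $Z_E^1$ be $Z_E$ for $h=1$. Then $\Delta_N\le\E Z^1+\rho_{sc}$, and $\E Z^1\to\rho_{sc}$ in $L^1(\R)$ by Scheff\'e's lemma. Fatou's lemma now gives $\limsup_N\int\Delta_N\lesssim L^{-1/2}$. Letting $L\to\infty$ proves the first claim.

\medskip
Now assume that the entries are smooth. The logarithmic derivative of \eqref{eq-density} in $\lambda_i$ is
\[
s_i=2\mathsf F_i-N\langle\bu_i,\widetilde W\bu_i\rangle,\qquad\mathsf F_i=\sum_{j\ne i}\frac1{\lambda_i-\lambda_j}.
\]
Integration by parts and the identity $\sum_i\mathsf F_i^2=\sum_{i\ne j}(\lambda_i-\lambda_j)^{-2}$ give $\E\sum_i\mathsf F_is_i=\E\sum_i\mathsf F_i^2$. All terms are integrable because of the Vandermonde factor. By Cauchy--Schwarz, $\E\sum_i\mathsf F_i^2\le N^2\E\Tr\widetilde W^2\lesssim N^3$. Hence $\sum_i\E|s_i|\lesssim N^2$.

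Let $h$ be Borel with $|h|\le1$, and fix $\eta>0$. The first claim applies to $h*\phi_{\eta/N}$. The remainder $r=h-h*\phi_{\eta/N}$ satisfies $|r|\le2$ and has a primitive $R$ with $|R|\le\eta/N$. Thus $\int r\,\dx\rho_{sc}=\cO(\eta/N)$. Integrating by parts in $\lambda_i$, we get
\[
\E|\langle r(W)\rangle|^2\le\frac4N+\frac1{N^2}\sum_{i\ne j}\big|\E\,R(\lambda_i)s_i\,\overline{r(\lambda_j)}\big|\lesssim\frac1N+\eta .
\]
Letting $N\to\infty$ and then $\eta\to0$ completes the proof.\qed

\begin{thebibliography}{99}\small
\bibitem{BPZ} Z.~Bao, G.~Pan, and W.~Zhou. Universality for a global property of the eigenvectors of Wigner matrices. arXiv:1211.2507.
\bibitem{BG} F.~Benaych-Georges. Eigenvectors of Wigner matrices: universality of global fluctuations. arXiv:1104.1219.
\bibitem{BC} L.~Benigni and G.~Cipolloni. Fluctuations of eigenvector overlaps and the Berry conjecture for Wigner matrices. arXiv:2212.10694.
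\bibitem{BL} L.~Benigni and P.~Lopatto. Quantitative eigenvector universality for generalized Wigner matrices. arXiv:2606.06419.
\bibitem{BEKYY} A.~Bloemendal, L.~Erd\H os, A.~Knowles, H.-T. Yau, and J.~Yin. Isotropic local laws for sample covariance and generalized Wigner matrices. \emph{Electron. J. Probab.} 19, 2014.
\bibitem{BEYY} P.~Bourgade, L.~Erd\H os, H.-T. Yau, and J.~Yin. Fixed energy universality for generalized Wigner matrices. \emph{Comm. Pure Appl. Math.} 69, 2016.
\bibitem{BY} P.~Bourgade and H.-T. Yau. The eigenvector moment flow and local quantum unique ergodicity. \emph{Commun. Math. Phys.} 350, 2017.
\bibitem{CEH-edge} G.~Cipolloni, L.~Erd\H os, and J.~Henheik. Eigenstate thermalisation at the edge for Wigner matrices. arXiv:2309.05488.
\bibitem{CEH-OTOC} G.~Cipolloni, L.~Erd\H os, and J.~Henheik. Out-of-time-ordered correlators for Wigner matrices. \emph{Adv. Theor. Math. Phys.} 28, 2024.
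\bibitem{CES-ETH} G.~Cipolloni, L.~Erd\H os, and D.~Schr\"oder. Eigenstate thermalization hypothesis for Wigner matrices. \emph{Commun. Math. Phys.} 388, 2021.
\bibitem{CES-LL} G.~Cipolloni, L.~Erd\H os, and D.~Schr\"oder. Optimal multi-resolvent local laws for Wigner matrices. \emph{Electron. J. Probab.} 27, 2022.
\bibitem{CES-rank} G.~Cipolloni, L.~Erd\H os, and D.~Schr\"oder. Rank-uniform local law for Wigner matrices. arXiv:2203.01861.
\bibitem{CES-therm} G.~Cipolloni, L.~Erd\H os, and D.~Schr\"oder. Thermalisation for Wigner matrices. \emph{J. Funct. Anal.} 282, 2022.
\bibitem{CES-CLT} G.~Cipolloni, L.~Erd\H os, and D.~Schr\"oder. Functional central limit theorems for Wigner matrices. \emph{Ann. Appl. Probab.} 33, 2023.
\bibitem{CS} B.~Collins and P.~\'Sniady. Integration with respect to the Haar measure on unitary, orthogonal and symplectic group. \emph{Commun. Math. Phys.} 264, 2006.
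\bibitem{EKYY} L.~Erd\H os, A.~Knowles, H.-T. Yau, and J.~Yin. The local semicircle law for a general class of random matrices. \emph{Electron. J. Probab.} 18, 2013.
\bibitem{EK} L.~Erd\H os and O.~Kolupaiev. Beyond normal fluctuations in local laws for Wigner matrices. arXiv:2609.03924.
\bibitem{EKS} L.~Erd\H os, T.~Kr\"uger, and D.~Schr\"oder. Random matrices with slow correlation decay. \emph{Forum Math. Sigma} 7, 2019.
\bibitem{ESY} L.~Erd\H os, B.~Schlein, and H.-T. Yau. Wegner estimate and level repulsion for Wigner random matrices. \emph{Int. Math. Res. Not.}, 2010.
\bibitem{EYY} L.~Erd\H os, H.-T. Yau, and J.~Yin. Rigidity of eigenvalues of generalized Wigner matrices. \emph{Adv. Math.} 229, 2012.
\bibitem{Finner} H.~Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} 20, 1992.
\bibitem{HK} Y.~He and A.~Knowles. Mesoscopic eigenvalue statistics of Wigner matrices. \emph{Ann. Appl. Probab.} 27, 2017.
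\bibitem{KKP} A.~Khorunzhy, B.~Khoruzhenko, and L.~Pastur. Asymptotic properties of large random matrices with independent entries. \emph{J. Math. Phys.} 37, 1996.
\bibitem{LS} B.~Landon and P.~Sosoe. Almost-optimal bulk regularity conditions in the CLT for Wigner matrices. arXiv:2204.03419.
\bibitem{LSX} Y.~Li, K.~Schnelli, and Y.~Xu. Central limit theorem for mesoscopic eigenvalue statistics of deformed Wigner matrices and sample covariance matrices. \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} 57, 2021.
\bibitem{Lytova} A.~Lytova. On non-Gaussian limiting laws for certain statistics of Wigner matrices. \emph{Zh. Mat. Fiz. Anal. Geom.} 9, 2013.
\bibitem{LP} A.~Lytova and L.~Pastur. Central limit theorem for linear eigenvalue statistics of random matrices with independent entries. \emph{Ann. Probab.} 37, 2009.
\bibitem{MMPS} C.~Male, J.~A. Mingo, S.~P\'ech\'e, and R.~Speicher. Joint global fluctuations of complex Wigner and deterministic matrices. \emph{Random Matrices Theory Appl.} 11, 2022.
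\bibitem{MSS} J.~A. Mingo, P.~\'Sniady, and R.~Speicher. Second order freeness and fluctuations of random matrices II. Unitary random matrices. \emph{Adv. Math.} 209, 2007.
\bibitem{MS} J.~A. Mingo and R.~Speicher. Sharp bounds for sums associated to graphs of matrices. \emph{J. Funct. Anal.} 262, 2012.
\bibitem{Reker} J.~Reker. Multi-point functional central limit theorem for Wigner matrices. arXiv:2307.11028.
\bibitem{Voi} D.~Voiculescu. The analogues of entropy and of Fisher's information measure in free probability theory VI. Liberation and mutual free information. \emph{Adv. Math.} 146, 1999.
\end{thebibliography}
\end{document}
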